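\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\dt}{\,\mathrm{d}t}

\begin{document}

\title[Next order energy asymptotics: a short proof]{A short proof of the next order asymptotics for Riesz energy on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardin, Saff, Simanek and Su found the next order terms in the minimal Riesz $s$-energy ($0<s<d$) and the minimal logarithmic energy of $N$ points on a flat torus $\R^d/\Lambda$, with constants that do not depend on $\Lambda$. We give a short, self-contained proof of their theorem. The constant is defined at the outset as the infimum of a zeta function over all periodic sets of density one. The lower bound then holds by definition, and the upper bound comes from rounding the entries of a matrix and discarding a few points. The same argument covers $s>d$ and gives the term of order $N^2$ when $s=d$.
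\end{abstract}

\maketitle

\section{Preliminaries}

Fix a lattice $\Lambda=A\Z^d$, where $A$ is an invertible $d\times d$ matrix. Its co-volume is $|\Lambda|=|\det A|$ and its dual is $\Lambda^*=(A^{\top})^{-1}\Z^d$. The only result we use without proof is the Poisson summation formula for a Gaussian,
\begin{equation}\label{poisson}
\sum_{v\in\Lambda}e^{-t|x+v|^2}=\frac{(\pi/t)^{d/2}}{|\Lambda|}\sum_{w\in\Lambda^*}e^{-\pi^2|w|^2/t}\,e^{2\pi i w\cdot x},\qquad t>0,\ x\in\R^d.
\end{equation}

We take the periodic potentials from \cite{HSS,HSSS}; see also \cite[Chapter 10]{BHS}. Put
\[
G_\Lambda(s;x):=\sum_{v\in\Lambda}\int_1^\infty e^{-t|x+v|^2}t^{\frac s2-1}\dt
+\frac{\pi^{d/2}}{|\Lambda|}\sum_{w\in\Lambda^*\setminus\{0\}}e^{2\pi i w\cdot x}\int_0^1e^{-\pi^2|w|^2/t}\,t^{\frac{s-d}2-1}\dt .
\]
The \emph{periodic Riesz and logarithmic potentials} are
\[
F_{s,\Lambda}(x):=\frac{G_\Lambda(s;x)}{\Gamma(s/2)}\quad(s>0),\qquad F_{\log,\Lambda}(x):=G_\Lambda(0;x).
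\]
For $s>0$ or $s=\log$, and $N\ge2$, the \emph{energy} of $\omega_N=(x_1,\dots,x_N)\in(\R^d)^N$ and the \emph{minimal energy} are
\[
E_{s,\Lambda}(\omega_N):=\sum_{j\ne k}F_{s,\Lambda}(x_j-x_k),\qquad
\cE_{s,\Lambda}(N):=\inf_{\omega_N}E_{s,\Lambda}(\omega_N).
\]
The potentials equal $+\infty$ on $\Lambda$, so we always take the points of $\omega_N$ to be distinct modulo $\Lambda$.

We recall how these potentials are related to the \emph{Epstein Hurwitz zeta function}, given for $s>d$ and $x\notin\Lambda$ by $\zeta_\Lambda(s;x):=\sum_{v\in\Lambda}|x+v|^{-s}$. For such $x$, the function $G_\Lambda(\cdot\,;x)$ is entire. Applying \eqref{poisson} to its second sum and using
\begin{equation}\label{gamma}
\int_0^\infty e^{-tr^2}t^{\frac s2-1}\dt=\Gamma(s/2)\,r^{-s},\qquad r,s>0,
\end{equation}
we find for $s>d$ that
\[
G_\Lambda(s;x)=\Gamma(s/2)\,\zeta_\Lambda(s;x)+\frac{2\pi^{d/2}}{|\Lambda|(d-s)}.
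\]
This continues $\zeta_\Lambda(\cdot\,;x)$ analytically to $\C\setminus\{d\}$. Since $1/\Gamma(s/2)=s/2+O(s^2)$, it also shows that $\zeta_\Lambda(0;x)=0$ and
\begin{equation}\label{Fzeta}
\begin{aligned}
F_{s,\Lambda}(x)&=\zeta_\Lambda(s;x)+I_{s,\Lambda},&\qquad I_{s,\Lambda}&:=\frac{2\pi^{d/2}|\Lambda|^{-1}}{\Gamma(\frac s2)(d-s)}\quad(s\neq d),\\
F_{\log,\Lambda}(x)&=2\zeta_\Lambda'(0;x)+I_{\log,\Lambda},&\qquad I_{\log,\Lambda}&:=\frac{2\pi^{d/2}}{d}|\Lambda|^{-1}.
\end{aligned}
\end{equation}
Derivatives of zeta functions are always taken in $s$.

A \emph{periodic set} is a set $X=\{x_1,\dots,x_n\}+L$, where $L$ is any lattice in $\R^d$, $n\ge1$, and the $x_j$ are distinct modulo $L$. Its \emph{density} is $n/|L|$, and its \emph{zeta function} is
\[
\zeta_X(s):=\frac1n\sum_{j=1}^n\ \sum_{y\in X\setminus\{x_j\}}|x_j-y|^{-s},\qquad s>d.
\]
Both are limits of averages over large balls, so they depend only on the set $X$. When $X$ is a lattice, $\zeta_X$ is its Epstein zeta function. Clearly $\zeta_{cX}(s)=c^{-s}\zeta_X(s)$ for $c>0$. By this relation and Lemma~\ref{riemann} below, every $\zeta_X$ continues analytically to $\C\setminus\{d\}$, with $\zeta_X(0)=-1$. We write $\cP$ for the family of all periodic sets of density one in $\R^d$.

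\section{Main Results}

Define
\begin{equation}\label{Cdef}
C_{s,d}:=\inf_{X\in\cP}\zeta_X(s)\quad(s>0,\ s\ne d),\qquad C_{\log,d}:=\inf_{X\in\cP}2\zeta_X'(0).
\end{equation}
These definitions make no reference to $\Lambda$. We prove the theorem of Hardin, Saff, Simanek and Su \cite[Theorem 1]{HSSS}, which concerns $0<s<d$ and $s=\log$, in the following form.

\begin{theorem}\label{main}
The constants \eqref{Cdef} are finite. For every lattice $\Lambda$ in $\R^d$ and every $s>0$ with $s\neq d$, as $N\to\infty$,
\begin{align}
\cE_{s,\Lambda}(N)&=\frac{2\pi^{d/2}|\Lambda|^{-1}}{\Gamma(\frac s2)(d-s)}N^2+C_{s,d}|\Lambda|^{-s/d}N^{1+s/d}+o(N^{1+s/d}),\label{mainS}\\
\cE_{\log,\Lambda}(N)&=\frac{2\pi^{d/2}}{d\,|\Lambda|}N(N-1)-\frac2dN\log\frac N{|\Lambda|}+\bigl(C_{\log,d}-2\zeta_\Lambda'(0)\bigr)N+o(N).\label{mainL}
\end{align}
\end{theorem}

\noindent\textbf{Remark.}
In the arXiv version of \cite{HSSS}, formula \eqref{mainL} is printed with $\log N$ in place of $\log(N/|\Lambda|)$. The two agree when $|\Lambda|=1$, which is the normalization used in the proof there. For other co-volumes the factor $|\Lambda|$ is necessary. Indeed, $\zeta_{c\Lambda}(s;cx)=c^{-s}\zeta_\Lambda(s;x)$ and $\zeta_\Lambda(0;x)=0$. So replacing $\Lambda$ by $c\Lambda$ does not change $\cE_{\log,\Lambda}(N)-I_{\log,\Lambda}N(N-1)$, whereas it adds $\log c$ to $\zeta_\Lambda'(0)$.

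\medskip

The proof in \cite{HSSS} has three stages. The order of the next term is found first, from a truncated Gaussian integral whose cutoff is tuned to $N$ and from lattice test configurations. Then inequalities between the minimal energies of a lattice and its sublattices give a limit for each $\Lambda$. Finally the limits for two lattices are compared, using rational approximation and a compactness argument for the continuity of the minimal energy in the lattice. Each stage has a separate logarithmic computation.

Here we compare every torus directly with the infimum \eqref{Cdef}. Up to explicit terms, the energy of a configuration is the zeta function of a member of $\cP$. The sharp lower bound is therefore immediate, and a single construction gives both the existence of the limit and its independence of $\Lambda$. Finiteness is read off from the signs in an exact formula. We need no cutoff estimates, no sublattice inequalities and no information about minimizers.

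The individual tools are not new. Positivity of the Fourier coefficients, approximation by rational matrices, and dominated convergence under a change of lattice all appear in \cite{HSSS}. So does the classical averaging over subconfigurations \cite[Chapter II, \S3]{Landkof}. The function $\zeta_X$ is the usual energy per point of a periodic set \cite{CK,CS}. Formula \eqref{rf} below is Riemann's theta function formula, which is standard for lattices \cite{SaSt,Terras}. Petrache and Serfaty \cite{PS2} use a closely related heat kernel formula for the periodic energy, also with the self-interaction included.

For $\max(0,d-2)\le s<d$, next order terms in an external field are governed by the renormalized energy of Sandier and Serfaty \cite{SS} and Petrache and Serfaty \cite{PS1}. A screening construction shows that its minimum is approached by periodic configurations, which is the counterpart of \eqref{Cdef} in that range. Lewin \cite[Theorem 40]{Lewin} presents the result of \cite{HSSS} as a thermodynamic limit and also treats positive temperature.

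Our argument also applies at the critical exponent.

\begin{theorem}\label{critical}
There is a finite constant $c_d$ such that, for every lattice $\Lambda$ in $\R^d$, as $N\to\infty$,
\[
\cE_{d,\Lambda}(N)=\frac{\pi^{d/2}}{\Gamma(\frac d2)|\Lambda|}\,N^2\left(\frac2d\log\frac N{|\Lambda|}+c_d+o(1)\right).
\]
\end{theorem}

The leading term here is known; see \cite{HSS} and \cite[Theorem 2]{HSSS}. We have not found the term of order $N^2$ for general $d$ in the literature.

\section{The Zeta Function of a Periodic Set}

All the analysis we need is contained in one lemma.

\begin{lemma}\label{riemann}
For each $X\in\cP$ there is an entire function $W_X$, nonnegative on $\R$, such that $\zeta_X$ is continued analytically to $\C\setminus\{d\}$ by
\begin{equation}\label{rf}
\zeta_X(s)=\frac{\pi^{s/2}}{\Gamma(s/2)}\left(W_X(s)-\frac2s-\frac2{d-s}\right).
\end{equation}
For each real $s$, we have $W_{TX}(s)\to W_X(s)$ as $T\to\Id$ through matrices with $|\det T|=1$.
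\end{lemma}

\begin{proof}
Write $X=\{x_1,\dots,x_n\}+L$, so that $|L|=n$. By \eqref{poisson},
\[
\theta(t):=\frac1n\sum_{j=1}^n\sum_{y\in X}e^{-\pi t|x_j-y|^2}=t^{-d/2}\sum_{w\in L^*}a_we^{-\pi|w|^2/t},
\qquad a_w:=\Bigl|\frac1n\sum_{j=1}^ne^{2\pi i w\cdot x_j}\Bigr|^2\in[0,1].
\]
The terms $y=x_j$ contribute $1$ to the first expression, and the term $w=0$ contributes $t^{-d/2}$ to the second. Define
\[
W_X(s):=\int_0^\infty\bigl(\theta(t)-\max\{1,t^{-d/2}\}\bigr)\,t^{\frac s2-1}\dt .
\]
Use the first expression for $\theta$ on $[1,\infty)$. On $(0,1)$ use the second, and substitute $1/t$ for $t$. This gives
\begin{equation}\label{W}
W_X(s)=\int_1^\infty\Biggl(\frac{t^{s/2}}n\sum_{j=1}^n\sum_{y\in X\setminus\{x_j\}}e^{-\pi t|x_j-y|^2}
+t^{(d-s)/2}\sum_{w\in L^*\setminus\{0\}}a_we^{-\pi t|w|^2}\Biggr)\frac{\mathrm{d}t}{t}.
\end{equation}
Both series converge for $t>0$. They decay exponentially as $t\to\infty$, because the lengths $|x_j-y|$ and $|w|$ in them are bounded away from zero. Hence $W_X$ is entire, and for real $s$ every term in \eqref{W} is nonnegative. For $s>d$, formula \eqref{gamma} gives
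\[
\pi^{-s/2}\Gamma(s/2)\zeta_X(s)=\int_0^\infty(\theta(t)-1)\,t^{\frac s2-1}\dt=W_X(s)+\int_0^1(t^{-d/2}-1)\,t^{\frac s2-1}\dt,
\]
which is \eqref{rf}.

Passing from $X$ to $TX$ replaces $x_j-y$ by $T(x_j-y)$ and $w$ by $(T^{\top})^{-1}w$ in the exponents in \eqref{W}. The coefficients $a_w$ stay the same. For $T$ near $\Id$, neither map shortens a vector by more than a factor of $2$. So each term is at most the corresponding term of \eqref{W} with $\pi$ replaced by $\pi/4$, and dominated convergence proves the last assertion.
\end{proof}

Near $s=0$ we have $\pi^{s/2}/\Gamma(s/2)=\frac s2+(\gamma+\log\pi)\frac{s^2}4+O(s^3)$, where $\gamma$ is Euler's constant. So \eqref{rf} gives
\begin{equation}\label{atzero}
\zeta_X(0)=-1,\qquad 2\zeta_X'(0)=W_X(0)-\frac2d-\gamma-\log\pi,\qquad X\in\cP.
\end{equation}

\section{Proof of Theorem~\ref{main}}

We first show that any periodic set, after a dilation and a small distortion, fits on the torus $\R^d/\Lambda$ with nearly the prescribed number of points. To a configuration $\omega_N$ we associate the set
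\[
X(\omega_N):=(N/|\Lambda|)^{1/d}\,(\omega_N+\Lambda)\in\cP .
\]

\begin{lemma}\label{fit}
Let $X\in\cP$. For each $N$ there are an integer $N'\ge N$, a configuration $\omega_{N'}$ and a matrix $T_N$ with $|\det T_N|=1$ such that $X(\omega_{N'})=T_NX$ and, as $N\to\infty$,
\[
T_N\to\Id,\qquad N'/N=1+O(N^{-1/d}).
\]
\end{lemma}

\begin{proof}
Let $X$ consist of $n$ cosets of $L=B\Z^d$, so that $|\det B|=n$. For an integer $m\ge0$, let $M_m$ be the integer matrix obtained by rounding down the entries of $mB^{-1}A$. Then
\[
k_m:=n|\det M_m|=|\Lambda|m^d+O(m^{d-1}),\qquad m\to\infty.
\]
Given $N$, take the least $m$ with $k_m\ge N$ and put $N':=k_m$. Then $m\to\infty$ with $N$, and $k_{m-1}<N\le k_m$. Hence $N\sim|\Lambda|m^d$ and $N'/N=1+O(N^{-1/d})$.

Since $k_m>0$, we may define $S:=AM_m^{-1}B^{-1}$. The lattice $SL=AM_m^{-1}\Z^d$ contains $\Lambda=A\Z^d$ with index $|\det M_m|$. So $SX$ consists of $N'$ cosets of $\Lambda$, say $SX=\omega_{N'}+\Lambda$. Rescaling to density one gives $X(\omega_{N'})=T_NX$ with $T_N:=|\det S|^{-1/d}S$. Finally, $M_m/m\to B^{-1}A$ implies $mS\to\Id$, and therefore $T_N=|\det(mS)|^{-1/d}\,mS\to\Id$.
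\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $W_X\ge0$ on $\R$, formulas \eqref{rf} and \eqref{atzero} show that the infima \eqref{Cdef} are finite.

For $s\ne d$, including $s=\log$, put $E^{\cp}_{s}(\omega_N):=E_{s,\Lambda}(\omega_N)-I_{s,\Lambda}N(N-1)$, and let $\cE^{\cp}_s(N)$ be its infimum over $\omega_N$. Write $\rho_N:=N/|\Lambda|$. For $s>d$, sorting the points of $\omega_N+\Lambda$ into cosets of $\Lambda$ gives
\[
\zeta_\Lambda(s)+\frac1N\sum_{j\ne k}\zeta_\Lambda(s;x_j-x_k)=\zeta_{\omega_N+\Lambda}(s)=\rho_N^{s/d}\,\zeta_{X(\omega_N)}(s).
\]
By analytic continuation this holds on $\C\setminus\{d\}$. In view of \eqref{Fzeta} and \eqref{atzero}, the identity and its derivative at $s=0$ say that
\begin{align}
\frac{E^{\cp}_s(\omega_N)}N&=\rho_N^{s/d}\,\zeta_{X(\omega_N)}(s)-\zeta_\Lambda(s),\label{idS}\\
\frac{E^{\cp}_{\log}(\omega_N)}N&=2\zeta'_{X(\omega_N)}(0)-\frac2d\log\rho_N-2\zeta'_\Lambda(0).\label{idL}
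\end{align}

\emph{Lower bound.} Since $X(\omega_N)\in\cP$, the definition \eqref{Cdef} gives, for every $N\ge 2$,
\begin{equation}\label{lower}
\frac{\cE^{\cp}_s(N)}N\ge\rho_N^{s/d}C_{s,d}-\zeta_\Lambda(s),\qquad
\frac{\cE^{\cp}_{\log}(N)}N\ge C_{\log,d}-\frac2d\log\rho_N-2\zeta_\Lambda'(0).
\end{equation}

\emph{Upper bound.} Fix $X\in\cP$ and take $\omega_{N'}$ from Lemma~\ref{fit}. By Lemma~\ref{riemann} and \eqref{atzero},
\[
\zeta_{X(\omega_{N'})}(s)\to\zeta_X(s),\qquad \zeta'_{X(\omega_{N'})}(0)\to\zeta'_X(0)\qquad(N\to\infty).
\]
A uniformly random $N$-point subset of $\omega_{N'}$ contains a given pair of points with probability $\frac{N(N-1)}{N'(N'-1)}$. Some subset has energy at most the mean, so for the Riesz and logarithmic energies alike,
\begin{equation}\label{delete}
\frac{\cE_s^{\cp}(N)}N\le q_N\,\frac{E_s^{\cp}(\omega_{N'})}{N'},\qquad q_N:=\frac{N-1}{N'-1}.
\end{equation}
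Both $q_N$ and $\rho_{N'}/\rho_N$ are $1+O(N^{-1/d})$. In particular, $q_N\log\rho_{N'}=\log\rho_N+o(1)$. Inserting \eqref{idS} and \eqref{idL}, applied to $\omega_{N'}$, into \eqref{delete}, we obtain
\[
\limsup_{N\to\infty}\frac{\cE_s^{\cp}(N)}{N\rho_N^{s/d}}\le\zeta_X(s),\qquad
\limsup_{N\to\infty}\left(\frac{\cE_{\log}^{\cp}(N)}N+\frac2d\log\rho_N\right)\le2\zeta_X'(0)-2\zeta_\Lambda'(0).
\]
Take the infimum over $X\in\cP$ and compare with \eqref{lower}. The two sequences converge to $C_{s,d}$ and $C_{\log,d}-2\zeta'_\Lambda(0)$, respectively. Since $I_{s,\Lambda}N=o(N^{1+s/d})$, this proves \eqref{mainS} and \eqref{mainL}.
\end{proof}

\section{Proof of Theorem~\ref{critical}}

Put $r:=\sqrt\pi\,\rho_N^{1/d}$. For $s>0$ with $s\neq d$, formulas \eqref{idS} and \eqref{rf} give
\[
\frac{E_{s,\Lambda}(\omega_N)}N=\frac1{\Gamma(s/2)}\left(2\,\frac{r^d-r^s}{d-s}+r^s\Bigl(W_{X(\omega_N)}(s)-\frac2s\Bigr)\right)-\bigl(I_{s,\Lambda}+\zeta_\Lambda(s)\bigr).
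\]
Let $s\to d$ with $\omega_N$ fixed. The left side tends to $E_{d,\Lambda}(\omega_N)/N$, and the first term on the right converges. Hence $I_{s,\Lambda}+\zeta_\Lambda(s)$ has a finite limit $\kappa_\Lambda$, which depends only on $\Lambda$, and
\begin{equation}\label{idD}
\frac{E_{d,\Lambda}(\omega_N)}N=\frac{\pi^{d/2}\rho_N}{\Gamma(d/2)}\left(\frac2d\log\rho_N+\log\pi-\frac2d+W_{X(\omega_N)}(d)\right)-\kappa_\Lambda .
\end{equation}
Define
\[
c_d:=\log\pi-\frac2d+\inf_{X\in\cP}W_X(d).
\]
This is finite by Lemma~\ref{riemann}, and \eqref{idD} gives the lower bound in the theorem.

For the upper bound, fix $X\in\cP$ and take $\omega_{N'}$ from Lemma~\ref{fit}. The averaging argument for \eqref{delete} shows that $\cE_{d,\Lambda}(N)/N\le q_NE_{d,\Lambda}(\omega_{N'})/N'$. Apply \eqref{idD} to $\omega_{N'}$. Since $W_{T_NX}(d)\to W_X(d)$, and since $q_N$ and $\rho_{N'}/\rho_N$ are $1+O(N^{-1/d})$, we get
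\[
\frac{\cE_{d,\Lambda}(N)}N\le\frac{\pi^{d/2}\rho_N}{\Gamma(d/2)}\left(\frac2d\log\rho_N+\log\pi-\frac2d+W_X(d)+o(1)\right).
\]
As $X\in\cP$ was arbitrary, the theorem follows. \qed

\end{document}
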